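# An explicit nonlinear syzygy of Veronese embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract** – *We give an elementary proof of the theorem of Ottaviani and Paoletti that the $d$-th Veronese embedding of $\mathbb P^n$ fails property $N_{3d-2}$ for $n\ge2$, $d\ge3$, and fails $N_6$ for $n\ge3$, $d=2$. The obstruction is written down as a product of Koszul boundaries, each divided by a variable. The proof works over any field.*

## Introduction

Let $\varphi_{n,d}:\mathbb P^n\hookrightarrow\mathbb P^N$ be the embedding given by the forms of degree $d$ over a field $K$, with $n,d\ge2$. Property $N_p$ of M. Green and R. Lazarsfeld (Definition 1.1) asks that the ideal of the image be generated by quadrics, with linear syzygies up to the $p$-th step of the resolution. In characteristic zero, G. Ottaviani and R. Paoletti [OP] proved the following necessary conditions, and conjectured that they are sufficient.

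**Theorem.** *Suppose that $\varphi_{n,d}$ satisfies $N_p$. If $n\ge2$ and $d\ge3$, then $p\le3d-3$. If $n\ge3$ and $d=2$, then $p\le5$.*

Other proofs of the bound $3d-3$ appear in [EGHP], [BCR] and [EEL]. The simplest we know is that of L. Ein, D. Erman and R. Lazarsfeld [EEL]. They point out that the most direct approach would be to exhibit a cycle in the Koszul complex of the Veronese ring, but that they do not know how to do so (see also [EL]). They therefore transfer the problem to an Artinian quotient.

Here we carry out the direct approach. Let $x,y,z$ be three of the coordinates and let $\partial$ be the Koszul differential. For $d\ge3$ the cycle is

$$\frac{z^2}{xy}\;\partial(\mu)\wedge\partial\big(y^d\wedge y^{d-1}z\wedge y^{d-2}z^2\big),$$

where $\mu$ is the wedge of all monomials of degree $d$ in $x,y,z$ that are divisible by $x$ and not by $z^3$. It is a cycle because $\partial^2=0$. One of its coefficients shows, by the divisibility test of [EEL], that it is not a boundary. The only fact about syzygies that we use is that the Koszul complex computes them.

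*Section 1* recalls this fact and *section 2* contains the whole proof. In *section 3* we compare it with the earlier proofs and say what is taken from them.

SUBJECT CLASSIFICATION: 13D02, 14N05.

## 1 - Notation and preliminaries

Let $K$ be any field and $A=K[x_0,\dots,x_n]$, and write $A_k$ for the space of forms of degree $k$. The coordinate ring of $\mathbb P^N$ is $S=\operatorname{Sym}(A_d)$. That of the Veronese variety is the graded $S$-module $R=\bigoplus_{k\ge0}A_{kd}$. We write the $i$-th term of its minimal free resolution as $\bigoplus_jS(-j)^{b_{i,j}}$.

**Definition 1.1.** The embedding $\varphi_{n,d}$ has *property $N_p$* if $b_{i,j}=0$ whenever $1\le i\le p$ and $j\ne i+1$. (One also requires $S\to R$ to be onto, which is automatic here.)

In particular, $b_{p,p+2}\ne0$ excludes $N_{p'}$ for every $p'\ge p$.

**Definition 1.2.** The *Koszul complex* $A\otimes\bigwedge A_d$ is the exterior algebra over $A$ on symbols $[m]$, one for each monomial $m$ of degree $d$. We write its product by juxtaposition. It is a free $A$-module, with a basis given by the products of distinct symbols, each taken in one fixed order. *Coefficients* always refer to this basis. The differential is the $A$-linear map

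$$\partial\big([m_1]\cdots[m_k]\big)=\sum_{j=1}^k(-1)^{j-1}\,m_j\,[m_1]\cdots\widehat{[m_j]}\cdots[m_k].$$

It satisfies $\partial^2=0$ and $\partial(\alpha\beta)=(\partial\alpha)\beta+(-1)^k\alpha\,\partial\beta$ for $\alpha$ of exterior degree $k$. Hence a product of cycles is a cycle.

**Proposition 1.3** (see [G]). *The number $b_{p,p+q}$ is the dimension of the homology of*

$$A_{(q-1)d}\otimes\textstyle\bigwedge^{p+1}A_d\ \xrightarrow{\ \partial\ }\ A_{qd}\otimes\bigwedge^{p}A_d\ \xrightarrow{\ \partial\ }\ A_{(q+1)d}\otimes\bigwedge^{p-1}A_d .$$

*Proof.* Both numbers equal $\dim\operatorname{Tor}^S_p(R,K)_{p+q}$. The first is computed from the minimal resolution of $R$, the second from the Koszul resolution of $K$. $\diamond$

## 2 - Failure of property $N_p$ for the Veronese embedding $\varphi_{n,d}$

The Theorem of the Introduction is contained in the next statement.

**Theorem 2.1.** *If $n\ge2$ and $d\ge3$, then $b_{3d-2,\,3d}\ne0$. If $n\ge3$ and $d=2$, then $b_{6,8}\ne0$.*

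*Proof.* In the first case take $f=x_0^2(x_1x_2)^{d-1}$. Its divisors of degree $d$ are the monomials of degree $d$ in $x_0,x_1,x_2$ in which $x_0$ has exponent $0$, $1$ or $2$, except $x_1^d$ and $x_2^d$. Their number is $(d+1)+d+(d-1)-2=3d-2$.

In the second case take $f=x_0x_1x_2x_3$, which has $6$ divisors of degree $2$. In both cases it remains to apply the lemma below.

**Lemma 2.2.** *Suppose that $f=x_0^r(x_1\cdots x_s)^{d-1}$ has degree $2d$, where $0\le r<d$ and $s\le n$. Let $p$ be the number of monomials of degree $d$ dividing $f$. Then $b_{p,p+2}\ne0$.*

*Proof.* Since $r<d$, each of these $p$ monomials is divisible by one of $x_1,\dots,x_s$. Assign it to the first such variable. Let $\alpha_i$ be the product of the symbols of the monomials assigned to $x_i$, and put $\alpha=\alpha_1\cdots\alpha_s$.

All the monomials in $[x_i^d]\,\alpha_i$ are multiples of $x_i$. Therefore

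$$\zeta_i:=\frac1{x_i}\,\partial\big([x_i^d]\,\alpha_i\big)=x_i^{d-1}\alpha_i-[x_i^d]\,\frac{\partial\alpha_i}{x_i}$$

has polynomial coefficients, of degree $d-1$. It is a cycle, because $\partial^2=0$ gives $x_i\,\partial\zeta_i=0$. So

$$c:=x_0^r\,\zeta_1\cdots\zeta_s=f\alpha+\big(\text{terms containing some }[x_i^d]\big)$$

is a cycle in $A_{2d}\otimes\bigwedge^pA_d$. No $x_i^d$ divides $f$, so no $[x_i^d]$ occurs in $\alpha$, and the coefficient of $\alpha$ in $c$ is $f$.

A basis element whose differential involves $\alpha$ has the form $\pm[m]\alpha$, and it contributes $\pm m\alpha$. Here $[m]$ does not occur in $\alpha$, which means that $m$ does not divide $f$. Thus the coefficient of $\alpha$ in any boundary lies in an ideal generated by monomials not dividing $f$, and it cannot equal $f$. Hence $c$ is not a boundary, and $b_{p,p+2}\neq0$ by Proposition 1.3. $\diamond$

**Remark 2.3.** For $d\ge3$ and $(x_0,x_1,x_2)=(z,x,y)$, the cycle $c$ is, up to sign, the one displayed in the Introduction. For $d=2$ and $(x_0,x_1,x_2,x_3)=(w,x,y,z)$ it is

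$$\frac{w}{xyz}\;\partial\big([x^2][xy][xz][xw]\big)\;\partial\big([y^2][yz][yw]\big)\;\partial\big([z^2][zw]\big).$$

## 3 - Conclusions

Each of the earlier proofs begins by moving the problem to another setting.

- In [OP] one reduces to $n=2$, expresses $N_p$ through the cohomology of vector bundles, and applies Serre duality. The case $d=2$ is read off from the resolution found in [JPW].
- In [BCR] one also works in three variables, using the duality given by the canonical module.
- In [EGHP] one passes to a linear section, by a restriction theorem proved with hypercohomology spectral sequences.
- In [EEL] one passes to $A/(x_0^d,\dots,x_n^d)$. This uses that the $x_i^d$ form a regular sequence on $R$, that is, that $R$ is Cohen–Macaulay. It also uses that Betti numbers are unchanged when both $S$ and $R$ are divided by such a sequence.

The proof in section 2 has no step of this kind. It is closest to [EEL], to which the choice of $f$ and the argument in the last paragraph of the proof of Lemma 2.2 are due. Indeed, setting all $x_i^d$ and $[x_i^d]$ equal to zero turns $c$ into their monomial cycle $f\alpha$.

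The device of dividing a boundary by a common factor comes from [OP], Lemma 2.2, and recurs in [BCR]. In both papers one such cycle gives a class in the dual group. Products of Koszul cycles are used in [BCR] to prove vanishing theorems. T. Vu ([V2], proof of Proposition 4.1) applies the same coefficient test to a product of $1$-cycles in two variables. Our contribution is the formula for $c$: a product of divided boundaries represents the required syzygy itself, so that neither duality nor Artinian reduction is needed.

The same formula lifts the other monomial classes of [EEL] for the ring $R$.

**Proposition 3.1** (Ein, Erman, Lazarsfeld; see [EEL], Corollary 2.4). *Let $f=x_0^{a_0}\cdots x_n^{a_n}$ have degree $qd$, with all $a_i<d$, and put $u_i=x_i^{d-a_i}$. Let $P$ be a set of $p$ monomials of degree $d$ that contains every divisor of $f$ of degree $d$ and none of the $x_i^d$. If each element of $P$ is divisible by some $u_i$, then $b_{p,p+q}\ne0$.*

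*Proof.* Assign each element of $P$ to some $u_i$ dividing it. Let $\alpha_i$ be the product of the symbols assigned to $u_i$, an empty product being $1$. Then

$$\zeta_i=\frac1{u_i}\,\partial\big([x_i^d]\,\alpha_i\big)=x_i^{a_i}\alpha_i-[x_i^d]\,\frac{\partial\alpha_i}{u_i}$$

is a cycle with polynomial coefficients of degree $a_i$. The coefficient of $\alpha_0\cdots\alpha_n$ in the cycle $\zeta_0\cdots\zeta_n$ is $f$. In a boundary, this coefficient lies in the ideal generated by the monomials of degree $d$ outside $P$, and none of these divides $f$. $\diamond$

For example, take $n=2$, $d\ge3$ and $f=x_0^2(x_1x_2)^{d-1}$. Any monomial of degree $d$ other than the three pure powers may be added to $P$. So $b_{p,p+2}\ne0$ for $3d-2\le p\le\binom{d+2}2-3$.

Our argument says nothing about the sufficiency conjectured in [OP]. In characteristic zero, this is known for $n=2$ and for $d=2$ (see [OP], section 3). Vu proved it for $d=3$ in [V1], and for $d=4$ in the recent preprint [V2].
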